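\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\pow}{\mathrm{pow}_n}
\newcommand{\J}{\mathsf J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\bP}{\bar\Phi}

\title{Detectability by higher criticism:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher criticism (HC) is a standard test for rare and weak signals among many independent $p$-values. Its asymptotic power has been described by two sufficient conditions, one for complete detection and one for the absence of power, with a wide gap between them. We close this gap by an integral test. Explicit deterministic quantities decide whether the power of HC tends to its level, tends to one, or does neither. For identically distributed $p$-values with a continuous law no assumption on the alternative is needed. We also prove that HC is powerless against every contiguous product alternative, and we give a formula for the power under slowly varying alternatives. As applications we find the exact thresholds and limiting power functions of HC for spike chimeric alternatives and for heteroscedastic normal mixtures.
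\end{abstract}

\section{Introduction}

Many screening problems produce a long list of $p$-values of which at most a few carry a weak signal. Donoho and Jin \cite{DJ} showed that Tukey's higher criticism (HC) test detects such signals in normal mixtures whenever the parameters lie strictly above the detection boundary of the log-likelihood ratio (LLR) test, found by Ingster \cite{Ing}. This has been extended to large classes of models \cite{CJJ,CW,Kot}, though it fails for some \cite{AY}.

Ditzhaus and Janssen \cite{DiJa} studied HC for general mixtures, including its behaviour on the boundary. Their Theorem 3.1 gives complete detection if the mean of the standardised empirical process is of larger order than $\sqrt{\log\log n}$ at a suitable point. Their Theorem 3.2 gives no power if the observations are identically distributed, null and alternative are mutually contiguous, and this mean is $o(1/\sqrt{\log\log n})$ away from one exceptional scale and the two ends of the range. Ditzhaus \cite{Dit} carried such conditions over to the Phi-divergence tests of \cite{JW}. Donoho and Kipnis \cite{DK} found a region of powerlessness in terms of tail exponents. Lockhart \cite{Lo} had shown much earlier that the statistic is inefficient against classical contiguous alternatives. For the normal location mixture, Porter and Stewart \cite{PS} proved that HC lags behind the generalised likelihood ratio test at higher order, and Li and Siegmund \cite{LS} gave numerical power approximations. None of these results is a characterisation, and so the following question remains: \emph{Against exactly which alternatives does HC have power?}

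We answer it in Section \ref{sec:HC}. Section \ref{sec:app} treats the two models of \cite{DiJa}. The proofs are collected in Appendix \ref{sec:proofs}.

\subsection{The model}

We observe independent $p$-values $p_1,\dots,p_n\in(0,1)$ with laws
\[
Q_{n,i}=(1-\varepsilon_{n,i})P_0+\varepsilon_{n,i}\mu_{n,i}.
\]
Here $P_0$ is the uniform law, $\varepsilon_{n,i}\in[0,1]$, and the signal laws $\mu_{n,i}$ are continuous. The null is $P_{(n)}=P_0^n$ and the alternative is $Q_{(n)}=\bigotimes_iQ_{n,i}$. Let $\mathbb F_n$ be the empirical distribution function and $G$ the distribution function of $n^{-1}\sum_iQ_{n,i}$. Put
\[
Z(t)=\sqrt n\,\frac{\mathbb F_n(t)-t}{\sqrt{t(1-t)}},\qquad
D(t)=\sqrt n\,\frac{G(t)-t}{\sqrt{t(1-t)}},\qquad
HC_n=\sup_{0<t<1}|Z(t)|.
\]
We call $D=EZ$ the drift.

\medskip\noindent\textbf{Notation.} Limits are taken as $n\to\infty$, and the index $n$ is often omitted. We write $L=\log\log n$, $\phi$ for the standard normal density and $\bP=1-\Phi$ for its tail. Fix $\alpha\in(0,1)$ and put $\lambda=-\log(1-\alpha)$. By Jaeschke's theorem \cite{Jae}, the test $\{HC_n>u\}$ has asymptotic level $\alpha$ if and only if $u=u_n\to\infty$ and
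\begin{equation}\label{eq:u}
2u\phi(u)\log n\to\lambda .
\end{equation}
We fix such a sequence, so that $u=\sqrt{2L}+o(1)$, and write $\pow=Q_{(n)}(HC_n>u)$. Some results use the following assumption.
\begin{enumerate}[(A)]
\item Either $Q_{n,i}$ does not depend on $i$, or $L^6\max_i\varepsilon_{n,i}\to0$.
\end{enumerate}
The first case allows any sequence of continuous laws. The second allows arbitrary $\mu_{n,i}$ with $\varepsilon_{n,i}\le n^{-\beta}$, $\beta>0$.

\subsection{Overview of the results}

\begin{enumerate}[I.]
\item \emph{An integral test.} Under (A), $\pow\to\alpha$ if and only if an explicit integral $J_n$ tends to $\lambda$. Moreover, $\pow\to1$ if and only if $J_n+1/\Delta_n\to\infty$, where $\Delta_n$ measures the narrowest passage of the acceptance band.
\item \emph{No power on the boundary.} Contiguity alone implies $\pow\to\alpha$. The tail condition and the identical distribution in \cite[Theorem 3.2]{DiJa} can both be dropped.
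\item \emph{Limiting power.} For a slowly varying drift, $1-\pow$ factorises into two Poisson terms and a Gaussian term.
\item \emph{The boundary of HC itself.} For spike chimeric alternatives HC gains power when the maximal drift reaches $\sqrt{2L}+O(1)$. On the linear part of the boundary for normal mixtures it does so already at $(\sqrt2-1)\sqrt L$.
\end{enumerate}

\section{Power of the higher criticism test}\label{sec:HC}

\subsection{The integral test}

Let $\ell_k\in(0,k/n)$ solve $k-nt=u\sqrt{nt(1-t)}$, and put $r_k=1-\ell_{n+1-k}$. In terms of the order statistics,
\[
HC_n\le u\iff \ell_k\le p_{k:n}\le r_k\ \text{ for all }k.
\]
We call the failure of one of these inequalities a \emph{violation}. With uniform order statistics $U_{k:n}$ define the local powers and their positions
\[
q_k^+=P\big(U_{k:n}<G(\ell_k)\big),\qquad q_k^-=P\big(U_{k:n}>G(r_k)\big),\qquad s_k=\log\frac k{n+1-k}.
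\]
Under the null the $q_k^\pm$ are the local levels studied in \cite{GLF}. Let $\psi(q)=q\log(e/q)$, which is increasing on $[0,1]$. For a vector $q=(q_k)$ put
\begin{equation}\label{eq:J}
q^*(s)=\max\Big\{\psi(q_k):\ |s-s_k|\le\frac1{\log(e/q_k)}\Big\},\qquad \J(q)=\int_\R q^*(s)\,ds,
\end{equation}
with $\max\emptyset=0$. Our two quantities are
\[
J_n=\J(q^+)+\J(q^-),\qquad \Delta_n=\min_{i,k}\big\{|s_i-s_k|+(1-q_i^+-q_k^-)_+\big\}.
\]

\begin{theorem}[Detectability by HC]\label{th:main}
Assume (A).
\begin{enumerate}[(a)]
\item We always have $\liminf\pow\ge\alpha$ and $\liminf J_n\ge\lambda$.
\item (No power) $\pow\to\alpha$ if and only if $J_n\to\lambda$.
\item (Complete detection) $\pow\to1$ if and only if $J_n+1/\Delta_n\to\infty$.
\end{enumerate}
\end{theorem}

The conclusion of \cite[Theorem 3.1]{DiJa} says that $\pow\to1$ for every $\alpha$, and that of \cite[Theorem 3.2]{DiJa} says that $\pow\to\alpha$ for every $\alpha$. Theorem \ref{th:main} characterises both, and does so level by level.

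\begin{remark}
(i) The integrand $\psi(q)$ is that of the Kolmogorov--Erd\H os test \cite{Er}. The envelope in \eqref{eq:J} replaces the monotonicity assumed there. For a constant boundary, the corresponding entropy estimate is due to Khoshnevisan, Levin and M\'endez-Hern\'andez \cite{KLM}.

(ii) The term $\Delta_n$ is needed. Let $D$ vanish outside an interval of length $O(u/\sqrt n)$ around $1/2$, on which it rises to $u$, falls to $-u$ and returns to $0$. Then $J_n=O(1)$ and $\max_kq_k^\pm\to1/2$, but $\Delta_n\to0$.

(iii) For identically distributed observations, the proof of (c) uses only that $\ell_k\le r_k$ are nondecreasing in $k$. It therefore also characterises the consistency of one-sided HC, of the Kolmogorov--Smirnov and Berk--Jones tests, and of every other test given by such a band.

(iv) For non-identical laws, (A) requires a rate where \cite[Theorem 3.1]{DiJa} requires only $\max_i\varepsilon_{n,i}\to0$. We have not determined the weakest admissible rate.
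\end{remark}

\subsection{No power on the detection boundary}

The next theorem does not need (A).

\begin{theorem}[Contiguous alternatives]\label{th:contig}
Suppose that $P_{(n)}(A_n)\to0$ implies $Q_{(n)}(A_n)\to0$ for all events $A_n$. Then $\pow\to\alpha$ for every $\alpha$. That is, the normalised HC statistic has the same Gumbel limit under $Q_{(n)}$ as under $P_{(n)}$.
\end{theorem}

Thus HC is powerless whenever the LLR statistic has a real-valued limit under the alternative. By contiguity the theorem extends to every statistic that is asymptotically equivalent to HC under the null. This includes the Phi-divergence statistics \cite{JW,Dit}, so the tail condition in \cite[Theorem 3.2]{Dit} can be dropped as well.

\subsection{Nontrivial limits}

Let $\Gamma_1<\Gamma_2<\dots$ be the points of a standard Poisson process. For a sequence $g=(g_k)$ put $\Pi(g)=P(\Gamma_k\ge g_k\text{ for all }k)$. Let
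\[
s(t)=\log\frac t{1-t},\qquad \cC=\{t:nt(1-t)\ge(\log n)^{10}\}.
\]

\begin{theorem}[Power formula]\label{th:formula}
Assume (A) and the following.
\begin{enumerate}[(i)]
\item For each $k$, the limits $g_k=\lim nG(\ell_k)$ and $g_k'=\lim n(1-G(1-\ell_k))$ exist and are finite.
\item For some $K$ and $\theta<1$ we have $|D|\le\theta u$ on $[\ell_K,1-\ell_K]$ for all large $n$.
\item $u\sup\{|D(t)-D(t')|:t,t'\in\cC,\ |s(t)-s(t')|\le1\}\to0$.
\end{enumerate}
Then $\pow=1-\Pi(g)\Pi(g')e^{-I_n}+o(1)$, where
\[
I_n=\frac12\int_\cC\sum_\pm(u\mp D(t))\,\phi(u\mp D(t))\,\frac{dt}{t(1-t)} .
\]
\end{theorem}

\section{Application to detection models}\label{sec:app}

\subsection{Nonparametric alternatives for $p$-values}

As in \cite{DiJa}, let $\varepsilon_{n,i}=\varepsilon_n$ and let the signal have the density $\kappa^{-1}h(t/\kappa)$ on $(0,\kappa)$. Here $\kappa=n^{-r}$ with $0<r<1$, and $h\in L^2$ is a probability density on $(0,1)$. The detection boundary for $\varepsilon_n=n^{-\beta}$ is $r=2\beta-1$. Define
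\[
R(x)=x^{-1/2}\int_0^{\min(x,1)}h,\qquad M_n=\sqrt{n/\kappa}\;\varepsilon_n\max R .
\]
Since $R(x)\to0$ as $x\to0$, the set $\mathcal M$ of maximisers of $R$ is a compact subset of $(0,1]$. Let $W$ be a Brownian motion.

\begin{theorem}[Spike chimeric alternatives]\label{th:spike}
If $M_n-\sqrt{2L}\to y\in[-\infty,\infty]$, then
\[
\pow\to1-(1-\alpha)\,P\Big(\max_{x\in\mathcal M}W(x)/\sqrt x\le-y\Big).
\]
For a unique maximiser the limit is $\alpha+(1-\alpha)\Phi(y)$.
\end{theorem}

On the detection boundary $M_n$ is constant. So HC needs $\sqrt{2L}/\max R$ times as many signals as there are on the boundary. The condition $h\in L^{2+\delta}$ used in \cite{DiJa} is not required.

\subsection{Heteroscedastic normal mixtures}

Let the noise be $N(0,1)$ and the signal $N(\vartheta,\sigma^2)$, where $\vartheta=\sqrt{2r\log n}$ and $0<r<1$. The $p$-value of an observation $Y$ is $\bP(Y)$. We write $\mu_n$ for its law under the signal and $\varepsilon_n$ for the signal probability. Put
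\[
\gamma=\frac{1-\sqrt r}{\sigma^2},\qquad f(z)=\frac{\bP((z-\vartheta)/\sigma)}{\sqrt{\bP(z)}} .
\]
The linear part of the detection boundary of \cite{CJJ} corresponds to $\gamma\ge1/2$ and the quadratic part to $\gamma<1/2$. If $\gamma\ge1/2$, then $\sigma^2<2$, and we set
\[
z_*=\frac{2\vartheta}{2-\sigma^2},\qquad M_n=\sqrt n\,\varepsilon_nf(z_*),\qquad c_*=\frac{2\sigma\sqrt{(1+\sqrt2)r}}{(2-\sigma^2)^{3/2}} .
\]

\begin{theorem}[Normal mixtures]\label{th:normal}
\begin{enumerate}[(a)]
\item Let $\gamma\ge1/2$ and $M_n/\sqrt L\to m<\infty$. If $m>\sqrt2-1$, then $\pow\to1$. If $m<\sqrt2-1$, then $\pow\to\alpha$ for $\gamma>1/2$, and $\pow\to\alpha+(1-\alpha)m/\sqrt2$ for $\gamma=1/2$.
\item Let $\gamma\ge1/2$ and $\sqrt L\,(M_n-u+\sqrt L)\to y\in\R$. Then
\[
1-\pow\to\begin{cases}(1-\alpha)\exp(-c_*e^y)&\text{if }\gamma>1/2,\\ (1-\alpha)\,2^{-1/2}\exp(-c_*e^y/2)&\text{if }\gamma=1/2.\end{cases}
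\]
\item Let $\gamma<1/2$ and $n\varepsilon_n\mu_n(0,\ell_1]\to\zeta<\infty$. Then $1-\pow\to(1-\alpha)\,\Pi\big((\zeta k^{2\gamma})_{k\ge1}\big)$.
\end{enumerate}
\end{theorem}

On the boundary of the LLR test, $M_n\asymp(\log n)^{-1/4}$ if $\gamma\ge1/2$, and $n\varepsilon_n\mu_n(0,1/n]\asymp1$ if $\gamma<1/2$. So HC needs more signals by a factor of order $(\log n)^{1/4}\sqrt L$ and $L^\gamma$, respectively. For $\sigma=1$ a loss of higher order was established in \cite{PS}. What Theorem \ref{th:normal} adds is the sharp constant and the limiting power functions, for all $\sigma$.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Known results}

We write $C,c$ for positive constants. Let $X(s)=e^{-s/2}W(e^s)$ be the Ornstein--Uhlenbeck process with covariance $e^{-|s-s'|/2}$. We abbreviate $X(s(t))+D(t)$ to $X+D$. Let $\tilde Z$ be the process $Z$ of a uniform sample $U_1,\dots,U_n$, and put
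\[
y_k=\frac k{n+1},\quad w_k=\min(k,n+1-k),\quad V_k=\frac{\sqrt n(y_k-U_{k:n})}{\sqrt{y_k(1-y_k)}},\quad \cI=\{t:nt(1-t)\ge L^6\}.
\]

\begin{enumerate}[(F1)]
\item \cite{CCHM} For each $n$ there is a coupling such that
\[
\max_kw_k^{1/5}|V_k-X(s_k)|=O_P(1),\qquad \sup_{1/n\le t\le1-1/n}(nt(1-t))^{1/5}|\tilde Z(t)-X(s(t))|=O_P(1).
\]
\item \cite[Section 4.2]{Re} $\sup_x|P(V_k\le x)-\Phi(x)|\le Cw_k^{-1/2}$.
\item For $i<k$, functions of $(U_{j:n})_{j\le i}$ and of $(U_{j:n})_{j\ge k}$ have correlation at most $e^{-(s_k-s_i)/2}$ in absolute value (\cite{SM} and the Markov property). The same holds for functions of $X$ before $s_i$ and after $s_k$, for any reals $s_i\le s_k$.
\item \cite{Pi,DE} For fixed $T$, $P(\sup_{[0,T]}X>v)\sim Tv\phi(v)/2$ as $v\to\infty$. If $T,v\to\infty$ and $Tv\phi(v)\to a$, then $P(\sup_{[0,T]}|X|\le v)\to e^{-a}$.
\item Let $M$ be the maximum of $p$ jointly Gaussian variables with unit variances and arbitrary means, and let $b\ge0$. Then $P(a<M\le a+b)\le b(\sqrt{2\log p}+2)$ by Nazarov's inequality \cite{CCK}. By Gaussian isoperimetry \cite{Bo}, $P(M>a+b)\le\bP(\bP^{-1}(P(M>a))+b)$, also for $p=\infty$.
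\item For closed symmetric convex sets $K,K'$ of paths, $P(X\in f+K)\le P(X\in K)$ \cite{An} and $P(X\in K\cap K')\ge P(X\in K)P(X\in K')$ \cite{Ro}. The Cameron--Martin formula gives $P(X\in f+K)\ge e^{-\|f\|^2/2}P(X\in K)$, where $\|f\|^2=\int(f'^2+f^2/4)$.
\item Let the events $A_i$ be determined by $X$ on finitely many intervals at mutual distances at least $d$, and let $\eta=2/(e^{d/2}-1)<1$. Then
\[
\prod_iP(A_i)^{1/(1-\eta)}\le P\Big(\bigcap_iA_i\Big)\le\prod_iP(A_i)^{1/(1+\eta)}.
\]
This is \cite[Theorem 1]{CDP}. It applies because, by (F3), the covariance lies between $1-\eta$ and $1+\eta$ times its block diagonal.
\end{enumerate}
From (F1), the law of the iterated logarithm for $X$ and the tightness of $(nU_{1:n})^{-1}$ we obtain
\begin{equation}\label{eq:edge}
\sup_{nt(1-t)\le(\log n)^{11}}|\tilde Z(t)|=O_P(\sqrt{\log L}),\qquad \sup_{t\le1/2}(nt)^{-1/6}|\tilde Z(t)|=O_P(1).
\end{equation}
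On $|s|\le2\log n$, the supremum of $|X|$ is $O_P(\sqrt L)$, and the modulus of continuity of $X$ at lag $h$ is $O_P(\sqrt{h(L+\log(1/h))})$. Finally, $\J$ is monotone and subadditive, and $\J(q)\ge2\max_kq_k$.

\subsection{Crossing an arbitrary boundary}

\begin{lemma}\label{lem:cross}
Let $(s_k,q_k)$ be any finitely many points of $\R\times[0,1]$. Define $\J=\J(q)$ by \eqref{eq:J} and put $A_k=\{\bP(X(s_k))<q_k\}$. There is an index set $S$ such that $N=\sum_{k\in S}\one_{A_k}$ satisfies $c\J\le EN\le C\J$ and $\operatorname{Var}N\le C\J$. Moreover,
\[
\frac{\J}{C+\J}\le P\Big(\bigcup_kA_k\Big)\le C\J .
\]
The constants are absolute.
\end{lemma}

\begin{proof}
For $l\ge1$ let $S_l$ be a maximal subset of $\{k:e^{-l}<q_k\le e^{1-l}\}$ whose points $s_k$ are $1/l$-separated. Let $S=\bigcup_lS_l$ and $\Sigma=\sum_le^{-l}|S_l|$, so that $\Sigma\le EN\le e\Sigma$. If $d_l(s)$ is the distance from $s$ to the points of $S_l$, then
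\[
c\sum_lle^{-l}\one\{d_l(s)<1/(2l)\}\le q^*(s)\le C\sum_lle^{-l}\one\{d_l(s)\le2/l\}.
\]
The left inequality holds because the sum is at most a constant times its first nonzero term. Integration gives $\J\asymp\Sigma$.

For $l\ge3$, the number $v=\bP^{-1}(e^{1-l})$ satisfies $cl\le v^2\le2l$. By the reflection principle,
\[
P\Big(\sup_{[0,2/l]}X>v\Big)\le2\bP(ve^{-1/l})\le Ce^{-l}.
\]
For $l\le2$ a bound $Ce^{-l}$ is trivial. A union bound gives $P(\bigcup A_k)\le C\Sigma$.

Now let $k\in S_l$ and $i\in S_m$ with $m\ge l$, and put $d=|s_i-s_k|$. The covariance of $\one_{A_i}$ and $\one_{A_k}$ is at most each of
\[
e^{1-m},\qquad Ce^{-l-cl\min(d,1)},\qquad Ce^{-d/2-(l+m)/2}.
\]
The first bound is clear and the third is (F3). For the second, with $l\ge3$ and $\rho=e^{-d/2}$, use
\[
P(X(s_i)+X(s_k)>2v)=\bP\big(v\sqrt{2/(1+\rho)}\big)\le\bP(v)\exp\Big(-\frac{v^2(1-\rho)}{2(1+\rho)}\Big).
\]
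The geometric mean of the three bounds is $Ce^{-l}e^{-(m-l)/2}e^{-cl\min(d,1)-d/6}$. Summing it over $i\in S_m$ gives at most $Ce^{-l}e^{-(m-l)/2}m/l$, and summing over $m\ge l$ gives $Ce^{-l}$. Hence $\operatorname{Var}N\le C\Sigma$. The lower bound follows from $P(N>0)\ge(EN)^2/EN^2$.
\end{proof}

Let $F_k$ be the distribution function of $U_{k:n}$. For identically distributed observations, the violations at $k$ are almost surely the events $F_k(U_{k:n})<q_k^+$ and $1-F_k(U_{k:n})<q_k^-$. Their Gaussian counterparts are $\pm X(s_k)>v_k^\pm$, where $v_k^\pm=\bP^{-1}(q_k^\pm)$.

\begin{lemma}\label{lem:inv}
There are numbers $\omega(K)\to0$ as $K\to\infty$ with the following property. For all $n$ and all $q^\pm\in[0,1]^n$, the probability of a violation at some $k$ with $w_k>K$ differs from its Gaussian counterpart by at most $\omega(K)$.
\end{lemma}

\begin{proof}
By (F1) and (F2), outside an event whose probability is uniformly small for large $M$,
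\[
|F_k(U_{k:n})-\bP(X(s_k))|\le Mw_k^{-1/5}\quad\text{for all }k.
\]
Consider the indices with $e^b\le w_k<e^{b+1}$ on one side of the median. There are $O(e^b)$ of them, and their $s_k$ lie in an interval of bounded length. Fix a sign and put $\delta=Me^{-b/5}$. The two crossing events for this group can differ only if the Gaussian one occurs for $q+\delta$ but not for $q-\delta$.

If some $q_k>1-\sqrt\delta$, this has probability at most $2\sqrt\delta$. The indices with $q_k<\sqrt\delta$ contribute at most $C\psi(2\sqrt\delta)$, by Lemma \ref{lem:cross}. For the other indices the two Gaussian thresholds differ by at most $C\sqrt\delta$, so they contribute at most $C\sqrt{\delta b}$ by (F5). These bounds are summable in $b$. Let $K\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{The drift}

\begin{lemma}\label{lem:drift}
\begin{enumerate}[(a)]
\item If $\sup_\cI|D|>2u$ for all $n$, then $\pow\to1$.
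\item Let the observations be identically distributed with $\sup_\cI|D|\le2u$, and let $T=T_n\subset\cI$. Then $\sup_\cI|Z-X-D|=o_P(1/u)$. Moreover, $\sup_T|X+D|$ lies within $o(1/u)$ of $u$ with probability $o(1)$. Hence
\[
P(\sup\nolimits_T|Z|\le u)=P(\sup\nolimits_T|X+D|\le u)+o(1).
\]
\item Let the observations be identically distributed. Uniformly over $t\in\cC$ with $|D(t)|\le2u$, both $P(\pm Z(t)>u)$ and $P(\pm Z(t)\ge u)$ equal $\bP(u\mp D(t))+O((\log n)^{-4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau^2=G(1-G)/(t(1-t))$. Then $\operatorname{Var}Z(t)\le\tau^2$ and $|\tau^2-1|\le|D|/\sqrt{nt(1-t)}$. Part (a) follows from Chebyshev's inequality and (c) from the Berry--Esseen theorem.

In (b) we have $Z(t)=D(t)+\tau\tilde Z(G(t))$. On $\cI$, both $\tau-1$ and $s(G(t))-s(t)$ are $O(L^{-5/2})$. So (F1) and the modulus of continuity give $Z-X-D=O_P(L^{-3/4})$. Next replace $X$ by a step function on a grid of mesh $L^{-3}$, with error $O_P(1/L)$. The supremum becomes a maximum of $O(L^3\log n)$ Gaussian variables, and (F5) applies.
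\end{proof}

\begin{lemma}\label{lem:iid}
If $L^6\max_i\varepsilon_{n,i}\to0$, then $\pow$ differs by $o(1)$ from the power under an i.i.d.\ sample from $G$.
\end{lemma}

\begin{proof}
The i.i.d.\ model is a mixture with the average signal probability, and it has the same drift. By Lemma \ref{lem:drift}(a) we may assume $\sup_\cI|D|\le2u$. Construct both samples from one uniform sample by replacing some of its members with signals. We treat $t\le1/2$; for $t>1/2$ count from the right.

Let $\varepsilon=\max_i\varepsilon_{n,i}$. For $t\in\cI$ the expected number of signals in $(0,t]$ is
\[
n(G(t)-t)+t\sum_i\varepsilon_{n,i}\le2u\sqrt{nt}+\varepsilon nt\le CL^{-5/2}nt .
\]
The expected number of replaced uniforms in $(0,t]$ obeys the same bound.

In both models, Le Cam's Poisson approximation shows that the signals outside $\cI$ are within total variation $C\varepsilon L^{7/2}$ of the same Poisson process. The probability that a uniform outside $\cI$ is replaced is $O(\varepsilon L^6)$. So we can couple the samples such that, with probability tending to one, their processes $Z$ agree outside $\cI$.

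Now let $N(t)$ count independent, possibly absent, points in $(0,t]$, with $EN(T)\le m$. Symmetrisation and Doob's inequality give $E\sup_{t\le T}|N-EN|\le C\sqrt m$. By Talagrand's inequality in the form of \cite{KR}, this supremum is at most $C(\sqrt{mL}+L)$ with probability at least $1-e^{-2L}$. Apply this to the signals and to the replaced uniforms, for the $O(e^L)$ dyadic values of $T$ that cover $\cI$. In both models we get $\sup_\cI|Z-\tilde Z-D|=O_P(L^{-3/4})=o_P(1/u)$. The claim follows from Lemma \ref{lem:drift}(b) for the i.i.d.\ model.
\end{proof}

Except in the proof of Theorem \ref{th:contig}, the observations may thus be taken i.i.d. We pass to subsequences freely. For $t\in\cC$ and $k=\lfloor nt+u\sqrt{nt(1-t)}\rfloor+1$ we have
\begin{equation}\label{eq:tk}
\{Z(t)>u\}=\{p_{k:n}\le t\},\qquad t<\ell_k,\qquad |s_k-s(t)|=O((\log n)^{-4}).
\end{equation}
In particular $q_k^+\ge P(Z(t)>u)$. The symmetric statements hold for $-Z$.

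\subsection{Proof of Theorem \ref{th:main}(c)}

\emph{Sufficiency.} Let $J_n\to\infty$. The indices with $w_k\le K$ contribute $O(K)$ to $J_n$. So Lemmas \ref{lem:cross} and \ref{lem:inv} give $\liminf\pow\ge1-\omega(K)$ for every $K$.

Let $\Delta_n\to0$, with the minimum attained at $(i,k)$. If $i=k$, then $\pow\ge q_k^++q_k^-\to1$. Otherwise $|s_i-s_k|\ge1/(2\min(w_i,w_k))$, so $w_i,w_k\to\infty$. Since $X(s_i)-X(s_k)\to0$ in probability, the event that $X(s_i)>v_i^+$ or $X(s_k)<-v_k^-$ has probability at least $\min(1,q_i^++q_k^-)-o(1)\to1$. Now apply Lemma \ref{lem:inv}.

\medskip\noindent\emph{Necessity.} Suppose that $J_n\le J_0$ and $\Delta_n\ge2\delta$ with $0<\delta\le1/4$. We show that $1-\pow$ stays bounded away from zero. The bound on $\Delta_n$ implies $v_k^\pm\ge-M$ for some $M=M(\delta)>0$. It also implies $v_i^++v_k^-\ge2\delta$ whenever $|s_i-s_k|\le\delta$. With $\Lambda=(2M+1)/\delta$, it follows that
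\[
f^-(s):=\max_k(-v_k^-+\delta-\Lambda|s-s_k|)\le\min_i(v_i^+-\delta+\Lambda|s-s_i|)=:f^+(s).
\]
Let $f(s)$ be the point of $[f^-(s),f^+(s)]$ closest to $0$. Then $f$ is $\Lambda$-Lipschitz and $|f|\le M+1$.

Call an interval $B=[j,j+1)$, $j\in\mathbb Z$, exceptional if it is within distance $1$ of some $s_k$ with $\min(v_k^+,v_k^-)<\delta$. Such an index has a local power above $0.4$, so there are at most $CJ_0$ exceptional intervals. Outside them $f=0$. Hence $\|f\|$ is bounded.

For exceptional $B$ let $K_B$ be the set of paths with $|x(s_k)|\le\delta$ for all $s_k\in B$. For the other $B$ require $|x(s_k)|\le\min(v_k^+,v_k^-)$ instead. No path in $f+\bigcap_BK_B$ has a violation. For every $B$ we have $P(X\in K_B)\ge P(\sup_{[0,1]}|X|\le\delta)>0$. For nonexceptional $B$, Lemma \ref{lem:cross} also gives $P(X\in K_B)\ge1-CJ_B$. Here $J_B$ is $J_n$ computed from the points in $B$, and $\sum_BJ_B\le3J_0$. By (F6), the Gaussian probability of no violation is at least some $c_1(\delta,J_0)>0$.

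Fix $K$ with $\omega(K)\le c_1/2$. By Lemma \ref{lem:inv}, with probability at least $c_1/2$ there is no violation at $K<k\le n-K$. Put $a_k=G(\ell_k)$ and $b_k=G(r_k)$. The density of $U_{k:n}$ is at most $n$ and $q_k^++q_k^-\le1-2\delta$, so $b_k-a_k\ge2\delta/n$. After discarding probability $c_1/4$ we may also assume
\[
a_{K+1}+\eta/n\le U_{K+1:n}\le M'/n,
\]
and the mirror statement for $U_{n-K:n}$, with constants $0<\eta\le\delta$ and $M'$.

Given the middle order statistics, the first $K$ form an ordered uniform sample from $(0,U_{K+1:n})$. The event
\[
a_k+\frac{(k-1)\eta}{nK}<U_{k:n}<a_k+\frac{k\eta}{nK}\quad\text{for all }k\le K
\]
has conditional probability at least $K!\,(\eta/(KM'))^K$, and it excludes violations at $k\le K$. The last $K$ order statistics are conditionally independent of the first $K$ and are treated in the same way. \qed

\subsection{Proof of Theorem \ref{th:main}(a) and (b)}

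Lemma \ref{lem:drift}, Anderson's inequality and (F4) give $\liminf\pow\ge\alpha$. By the same argument,
\begin{equation}\label{eq:inner}
\liminf P\big(|Z(t)|>u\text{ for some }t\text{ with }nt(1-t)\ge(\log n)^{20}\big)\ge\alpha
\end{equation}
whenever $\sup_\cI|D|\le2u$. Put $\bar q=\bP(u)$, so that $4\psi(\bar q)\log n\to\lambda$. For $0<\delta\le1/2$ let
\[
B_n(\delta)=\sum_\pm\J\big(q^\pm\one\{q^\pm>e^{3\delta}\bar q\}\big).
\]

\noindent\emph{Step 1. We have}
\begin{equation}\label{eq:JB}
\lambda+c_\delta B_n(\delta)-o(1)\le J_n\le e^{3\delta}\lambda+B_n(\delta)+o(1).
\end{equation}
The upper bound is immediate from $|s_k|\le\log n$. For the lower bound let $t\in\cC$ and $x^\pm=(q^\pm)^*(s(t))/\psi(\bar q)$. We use \eqref{eq:tk}, Lemma \ref{lem:drift}(c) and the monotonicity of $P(Z(t)>u)$ in $G(t)$. If $u|D(t)|\le3$, they give $x^\pm\ge(1-o(1))e^{\pm uD(t)}$, so that $x^+x^-\ge1-o(1)$. Otherwise they give $\max(x^+,x^-)>10$. In both cases, uniformly in $t$,
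\[
x^++x^--2\ge c_\delta(x^++x^-)\one\{\max(x^+,x^-)\ge e^{2\delta}\}-o(1).
\]
Wherever the integrand of $B_n(\delta)$ is positive the indicator equals one, and that integrand is at most $(q^+)^*+(q^-)^*$. Integrate over $s(\cC)$, which has length $(2+o(1))\log n$, and use the latter bound outside $s(\cC)$. This proves \eqref{eq:JB}.

Part (a) follows. Moreover, $J_n\to\lambda$ if and only if $B_n(\delta)\to0$ for every $\delta$.

\medskip\noindent\emph{Step 2. Sufficiency.} Let $B_n(\delta)\to0$. Then $\max_kq_k^\pm\to0$, so the indices with $w_k\le K$ are negligible for fixed $K$. Lemmas \ref{lem:inv} and \ref{lem:cross} give
\[
\pow\le P\Big(\sup_{|s|\le\log n}|X|>\bP^{-1}(e^{3\delta}\bar q)\Big)+CB_n(\delta)+\omega(K)+o(1).
\]
The first term tends to $1-\exp(-e^{3\delta}\lambda)$ by (F4). Let $K\to\infty$ and $\delta\to0$.

\medskip\noindent\emph{Step 3. Necessity in the tails.} From now on let $\pow\to\alpha$. Then $\sup_\cI|D|\le2u$ for large $n$. Suppose that the indices $k\le2(\log n)^{10}$ contribute at least $c$ to $J_n$. Then a violation among them has probability at least some $c'>0$. This is clear if $q_k^\pm\not\to0$ for some fixed $k$, and otherwise it follows from Lemmas \ref{lem:cross} and \ref{lem:inv}. By \eqref{eq:tk} and (F3), this event is asymptotically independent of the event in \eqref{eq:inner}. So $\liminf\pow\ge1-(1-c')(1-\alpha)>\alpha$, a contradiction. The upper tail is symmetric.

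\medskip\noindent\emph{Step 4. The drift does not move the maximum.} Suppose that $B_n(\delta)\not\to0$. By Step 3 and symmetry, we may assume that the indices with $\ell_k\in\cC$ and $q_k^+>e^{3\delta}\bar q$ have $\J\ge2c$. Cut $s(\cC)$ into blocks $B$ of length $L^2$, separated by gaps of length $L$; the end blocks may be shorter. Two such systems cover $s(\cC)$. So we can choose one for which the set $\mathcal K$ of the above indices with $s(\ell_k)$ in a block still has $\J\ge c$. With suprema over the union of the blocks, put
\[
Y_\pm=u(\sup|X\pm D|-u),\qquad Y_0=u(\sup|X|-u).
\]
Let $\pi_B(x)=P(\sup_B|X+D|>u+x/u)$, and let $\pi_B^0(x)$ be the same with $D=0$. By Anderson's inequality, $\pi_B\ge\pi_B^0$.

By (F4), $\max_B\pi_B^0(0)=O(L^2/\log n)$ and $P(Y_0\le x)\to\exp(-\lambda e^{-x})$. Hence $\sum_B\pi_B^0(x)\to\lambda e^{-x}$ for $x\ge0$, by (F7). Lemma \ref{lem:drift}(b) gives $\liminf P(Y_+\le0)\ge e^{-\lambda}$, so (F7) yields $\limsup\sum_B\pi_B(0)\le\lambda$. Therefore $\sum_B(\pi_B(0)-\pi_B^0(0))\to0$, and the blocks with $\pi_B(0)>2\pi_B^0(0)$ contribute $o(1)$ to $\sum_B\pi_B(0)$.

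For the other blocks $\bP^{-1}(\pi_B(0))\ge(1-o(1))u$, and isoperimetry gives $\pi_B(x)\le(e^{-x}+o(1))\pi_B(0)$ for $x\ge0$. Thus $\sum_B\pi_B(x)\to\lambda e^{-x}$ and $\max_B\pi_B(x)\to0$. By (F7), $P(Y_+\le x)\to\exp(-\lambda e^{-x})$ for all $x\ge0$.

Since $Y_-$ has the law of $Y_+$, the positive parts $\hat Y_+,\hat Y_-,\hat Y_0$ all have the same limit law, which has finite variance. By convexity, $\hat Y_++\hat Y_-\ge2\hat Y_0$. In any joint subsequential limit, equality of the means turns this into an equality. Equality of the variances then forces the three variables to coincide. Hence
\begin{equation}\label{eq:same}
\hat Y_+-\hat Y_0\to0\quad\text{in probability}.
\end{equation}

\noindent\emph{Step 5. The contradiction.} We first show that
\begin{equation}\label{eq:stay}
P(Y_0\le0\mid X(s_0)=x)\ge c_\delta\qquad\text{for }|x|\le u-\delta/u,\ |s_0|\le\log n .
\end{equation}
Given $X(s_0)=x$, the two halves $X(s_0\pm\log(1+\tau))$, $\tau\ge0$, are independent copies of $(x+W(\tau))/\sqrt{1+\tau}$. So it suffices that $|W(\tau)|\le\delta/u+u(\sqrt{1+\tau}-1)$ for $\tau\le n^2$. This follows from the three conditions
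\[
|W(\tau)|\le\frac\delta u+\frac{u\tau}3\ \text{ on }[0,1],\quad
|W(\tau)|\le\frac{u\sqrt\tau}3\ \text{ on }[1,u^6],\quad
|W(\tau)|\le(u-u^{-2})\sqrt\tau\ \text{ on }[u^6,n^2].
\]
By scaling, the first has probability at least $P(|W(\tau)|\le\delta+\tau/3\text{ for all }\tau)>0$. By (F4), the probabilities of the other two tend to $1$ and $e^{-\lambda}$. The correlation inequality in (F6) gives \eqref{eq:stay}.

For $k\in\mathcal K$ we have $v_k^+\le u-2\delta/u$. Since $q_k^+=P(Z(\ell_k)\ge u)$ and $D\le2u$, Lemma \ref{lem:drift}(c) gives $v_k^+=u-D(\ell_k)+o(1/u)$. Take $S\subset\mathcal K$ and $N$ from Lemma \ref{lem:cross}, and let
\[
N'=\sum_{k\in S}\one\{X(s_k)>v_k^++\delta/(2u)\}\le N .
\]
Given $X(s_k)>v_k^+$, the event that $X(s_k)>v_k^++\delta/(2u)$ and $|X(s_k)|\le u-\delta/u$ has probability bounded below. With \eqref{eq:stay} we get $E(N'\one\{Y_0\le0\})\ge c\,EN$. By the Cauchy--Schwarz inequality,
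\[
P(N'>0,\ Y_0\le0)\ge c^2(EN)^2/EN^2\ge c''>0 .
\]
Uniformly in $k\in\mathcal K$ we have $X(s_k)-X(s(\ell_k))=o_P(1/u)$. So $N'>0$ implies $Y_+\ge\delta/2-o_P(1)$. This contradicts \eqref{eq:same}. \qed

\subsection{Proof of Theorem \ref{th:contig}}

We discard a set of scales by contiguity, as in \cite{DiJa}, and couple the two samples on the rest, in the spirit of \cite{DK}.

The measure $\nu=\sum_i(\sqrt{dQ_{n,i}}-\sqrt{dP_0})^2$ has bounded total mass. Otherwise the Hellinger affinity of $P_{(n)}$ and $Q_{(n)}$ would tend to $0$ along a subsequence, contrary to contiguity. From $|q-p|\le(\sqrt q-\sqrt p)^2+2\sqrt p\,|\sqrt q-\sqrt p|$ we get
\[
\sum_i|Q_{n,i}-P_0|(A)\le\nu(A)+2\sqrt{nP_0(A)\nu(A)} .
\]
For $j\ge1$ put $A_j=(2^{-j-1},2^{-j}]$, $n_j=n2^{-j}$ and $m_j=n_j^{-1/2}\sum_i|Q_{n,i}-P_0|(0,2^{-j}]$. Then
\[
m_j\le Cn_j^{-1/2}+2\sum_{l\ge j}2^{-(l-j)/2}\sqrt{\nu(A_l)},
\]
and Young's convolution inequality gives $\sum_{j:n_j\ge1}m_j^2\le C$. Call $A_j$ good if $n_j\ge(\log n)^{10}$ and $m_j\le1/L$. Treat $(1/2,1)$ symmetrically, and let $T$ be the union of the good intervals.

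Outside the range covered by \eqref{eq:edge}, the complement $T^c$ consists of $O(L^2)$ dyadic intervals. By Lemma \ref{lem:drift}(b) and (F4), $P_{(n)}(\sup_{T^c}|Z|>u)\to0$. By contiguity the same holds under $Q_{(n)}$.

Couple each $p_i$ maximally with a uniform $U_i$. Let $R_j$ be the number of points $p_i$ and $U_i$ in $(0,2^{-j}]$ that belong to pairs with $p_i\ne U_i$. It is a sum of independent variables with values in $\{0,1,2\}$, and $ER_j=m_j\sqrt{n_j}$. For good $A_j$, Chebyshev's inequality gives
\[
P(R_j>2\sqrt{n_j}/L)\le2L/\sqrt{n_j},
\]
and the sum of these bounds tends to $0$. On $A_j$ we have $|Z-\tilde Z|\le2R_j/\sqrt{n_j}$. So $\sup_T|Z-\tilde Z|\le4/L$ with probability tending to one. Since $u\pm4/L$ also satisfy \eqref{eq:u}, we conclude that $\pow\to\alpha$. \qed

\subsection{Proof of Theorem \ref{th:formula}}

\begin{lemma}\label{lem:tails}
Suppose that (i) holds, and that (ii) holds for $t\notin\cC$. Then
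\[
1-\pow=\Pi(g)\Pi(g')\,P(\sup\nolimits_\cC|Z|\le u)+o(1).
\]
\end{lemma}

\begin{proof}
Fix $K'\ge K$, and note that $n\ell_k\sim k^2/u^2$ for fixed $k$. For large $n$, we have $|Z|\le u$ on $(0,\ell_{K'}]$ if and only if $p_{k:n}\ge\ell_k$ for all $k\le K'$. The probability of this event tends to $P(\Gamma_k\ge g_k\text{ for all }k\le K')$. By \eqref{eq:tk} and (F3), this event, its mirror image and $\{\sup_\cC|Z|\le u\}$ are asymptotically independent.

It remains to treat $t\in[\ell_{K'},1/2]\setminus\cC$ and the mirror image of this set. Put $x=nt$ and $z=nG(t)\le x+\theta u\sqrt x$. The inequality $|Z(t)|>u$ requires
\[
|n\mathbb F_n(t)-z|>(1-\theta)u\sqrt x/2 .
\]
If $x\le u^2$, then $z\le2u\sqrt x$, and by \eqref{eq:edge} the left side is $O_P(1)(u\sqrt x)^{2/3}$ uniformly. As $u\sqrt x\ge K'/2$, the inequality has small probability for large $K'$. If $x>u^2$, then $z\le2x$, and the left side is $O_P(\sqrt{\log L})\sqrt x=o_P(u)\sqrt x$ uniformly. Let $K'\to\infty$.
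\end{proof}

By Lemmas \ref{lem:tails} and \ref{lem:drift}(b), it remains to show that $P(\sup_\cC|X+D|\le u)=e^{-I_n}+o(1)$. Cut $s(\cC)$ into blocks of fixed length $T$, separated by gaps of fixed length $d$. On each piece the boundaries $u\mp D\in[(1-\theta)u,2u]$ are constant up to $o(1/u)$. By Slepian's inequality, the probability of crossing both is at most the product of the two crossing probabilities. So by (F4), the crossing probability of a piece is uniformly $1+o(1)$ times its share of $I_n$, and these shares tend to $0$ uniformly. The incomplete pieces at the ends are negligible.

By (iii), the gaps carry $(d/(T+d)+o(1))I_n+o(1)$ of $I_n$. If $I_n\to\infty$, the upper bound in (F7) proves the claim. If $I_n$ is bounded, apply both bounds in (F7) to the blocks and a union bound to the gaps. Then let $T\to\infty$, and finally $d\to\infty$. \qed

\subsection{Proofs for Section \ref{sec:app}}

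\begin{proof}[Proof of Theorem \ref{th:spike}]
If $\sup_\cI|D|>2u$, then $y=\infty$ and Lemma \ref{lem:drift}(a) applies. Otherwise $M_n=O(u)$ and $\sqrt n\,\varepsilon_n=O(u\sqrt\kappa)$. So uniformly in $t$,
\[
D(t)=M_nR(t/\kappa)/\max R+O(n^{-c}).
\]
Outside $\cC$ this is $o(u)$, so Lemma \ref{lem:tails} applies with $g=g'=0$. By Lemma \ref{lem:drift}(b) it suffices to study $\sup_\cC|X+D|$.

Choose a fixed $A$ such that the window $\{|\log(t/\kappa)|\le A\}$ contains $\kappa\mathcal M$ and $|D|\le u/2$ outside it. The Cauchy--Schwarz and Young inequalities, used as in the proof of Theorem \ref{th:contig}, give
\[
\sum_{j\in\mathbb Z}\ \sup_{2^j\le x\le2^{j+1}}R(x)^2\le C\int h^2 .
\]
Hence $|D|>1/L$ on only $O(L^3)$ dyadic intervals. Consider those of them outside the window, together with the other intervals outside it within $s$-distance $L$ of it. They contain a crossing with probability $O(L^3\psi(\bP(u/2)))=o(1)$.

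On the rest of $\cC$ outside the window, the probability of no crossing tends to $1-\alpha$ by (F4). By (F3) this event is asymptotically independent of $X$ on the window. There, $\sup|X+D|=M_n+O_P(1)$, which settles $y=\pm\infty$. For finite $y$, stationarity and path continuity show that $\sup|X+D|-M_n$ converges in law to $\max_{x\in\mathcal M}X(\log x)$, which has a continuous distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:normal}]
Write $t=\bP(z)$ and $z_n=\sqrt{2\log n}$. For $t\in[\ell_1,1/2]$ we have $D(t)=\sqrt n\,\varepsilon_n(f(z)-\sqrt t)/\sqrt{1-t}$ and
\[
\log f(z)=e(z)+O(L),\qquad e(z)=\frac{z^2}4-\frac{(z-\vartheta)_+^2}{2\sigma^2}.
\]
On $[0,z_n]$ the function $e$ has a unique maximiser $\hat z>\vartheta$. It equals $z_*$ if $\gamma\ge1/2$ and $z_n$ if $\gamma\le1/2$. For $t>1/2$ the corresponding exponent $z^2/4-(|z|+\vartheta)^2/(2\sigma^2)$ is smaller than $e(|z|)$ by at least $c\log n$. Our assumptions give $\sqrt n\,\varepsilon_nf(\hat z)\le n^{o(1)}$. So for every small $\eta>0$, $D=O(n^{-c})$ on $[\ell_1,1-\ell_1]$ outside $|z-\hat z|\le\eta z_n$. In particular $g'=0$. Inside this range, Mills' ratio gives
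\begin{equation}\label{eq:mills}
f(z)=\frac{\sigma\sqrt z}{(2\pi)^{1/4}(z-\vartheta)}\,e^{e(z)}\big(1+O(1/\log n)\big).
\end{equation}

\emph{The case $\gamma<1/2$.} Here $e'(z)\ge cz_n$ near $z_n$, and $e'(z_n)=(1/2-\gamma)z_n$. By \eqref{eq:mills}, $g_k=\zeta k^{2\gamma}$ and $|D(t)|\le Cu(t/\ell_1)^{-c}+O(n^{-c})$ on $[\ell_1,1-\ell_1]$. Hence (ii) holds, and $D=o(1/u)$ on $\cC$. So (iii) holds and $I_n\to\lambda$. Theorem \ref{th:formula} gives (c).

\emph{The case $\gamma\ge1/2$.} With $b=(2-\sigma^2)/(4\sigma^2)$, \eqref{eq:mills} gives
\[
D=M_ne^{-b(z-z_*)^2}+O\big(u/\sqrt{\log n}\big)\quad\text{on }[\ell_1,1-\ell_1],
\]
and $|ds/dz|\sim z$ for large $z$. If $m\ge\sqrt2$, then $D\ge u/2$ on an $s$-interval of length $c\sqrt{\log n}$ in $s(\cC)$. By \eqref{eq:tk} and Lemma \ref{lem:drift}(c), $J_n\ge c\sqrt{\log n}\,\bP(u/2)\to\infty$, and so $\pow\to1$.

Let $m<\sqrt2$. Then (ii) and (iii) hold. If $\gamma>1/2$, then $g=0$. If $\gamma=1/2$, then $D(\ell_k)=M_n+o(u)$, so $g_k=km/\sqrt2$ and $\Pi(g)=1-m/\sqrt2$ by the ballot theorem \cite{Py}.

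The range $|z-z_*|>\sqrt{L/b}$ contributes $\lambda+o(1)$ to $I_n$. On the remaining range the term with $u+D$ contributes $o(1)$. For $m=0$ the term with $u-D$ contributes $o(1)$ as well. For $m>0$ and $\gamma>1/2$, Laplace's method with $v=u-M_n$ shows that it contributes $1+o(1)$ times
\[
\frac{z_*}2\,v\phi(v)\sqrt{\frac\pi{bvM_n}}=\frac{2\sigma\sqrt{r\log n}}{(2-\sigma^2)^{3/2}}\sqrt{\frac v{M_n}}\;e^{-v^2/2}.
\]
For $\gamma=1/2$ the set $\cC$ ends at $z=z_*-O(L/\sqrt{\log n})$, and the contribution is halved. The displayed expression tends to $0$ if $m<\sqrt2-1$ and to $\infty$ if $m>\sqrt2-1$. In the setting of (b) we have $v/M_n\to1+\sqrt2$ and $\sqrt{\log n}\,e^{-v^2/2}\to e^y$, so it tends to $c_*e^y$. Theorem \ref{th:formula} now gives (a) and (b).
\end{proof}

\end{document}
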